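# Unbiased single-shot benchmarking of a noisy collective rotation at the quantum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** One collective pulse on $N$ spin-squeezed atoms can reveal a rotation infidelity of order $1/N^2$. That scheme, however, reads one component of a coherent error, is nearly blind to decoherence, and has a noise floor. We construct a probe and a single observable whose outcome is an exactly unbiased estimate of the infidelity $r$ for *every* single-atom error channel. Its variance is $O(v/N+r/N^2)$, where $v\le r$ measures the incoherent part of the error and vanishes for unitary errors. At every channel with small $r$, no unbiased protocol improves on this by more than a constant factor, even with feedback. The coefficient of $1/N$ can be made asymptotically optimal among single-shot protocols. For rotation errors of a spin-1 condensate, we also give a three-shot version that needs only collective spin measurements.

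## I. Introduction

The error of a control pulse usually has two parts. Stray fields and miscalibration produce a coherent error, which in a spin-1 atom need not even be a rotation. Scattering and dephasing produce an incoherent error. Neither part is known in advance, so a benchmark should be valid for any mixture of the two.

Direct fidelity estimation [1] has this generality, but its variance decreases only as $1/N$ in the number of gate uses. Randomized benchmarking [2] and robust phase estimation [3] amplify errors through long pulse sequences. Du, Tang, Zhang and Zhang [4] proposed instead to apply one pulse to a squeezed spin-1 Bose-Einstein condensate (BEC) and to infer the error angle from $J_z$. This reaches infidelities of order $1/N^2$ in a few shots, with three limitations:

- An error rotation about $z$ is invisible unless the squeezing axis is changed.
- The estimate has a bias and a fluctuation of order $1/N^2$ even for a perfect pulse.
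- Independent depolarization of strength $p$ changes the estimate by only $O(p/N)$, although it changes the infidelity by order $p$.

Covariant estimation [5,6] treats all coherent errors at the Heisenberg limit, and He *et al.* [7] recently built unbiased estimators on it, but these methods assume a unitary gate. For noisy channels, the optimal results concern full tomography [8], the decision between a perfect and a faulty gate [9], or one parameter of a known channel family [10].

In this paper we estimate the infidelity of a completely unknown channel from one pulse, without bias and with optimal variance. The probe is the optimal state for unitary estimation [5,6], restricted to Young diagrams with long rows. The observable is built from the fidelity operator of port-based teleportation [11,12], whose relation to unitary estimation was established in Ref. [13]. Our new step is to measure that operator itself on the noisy output. Each of its terms contains only one exposed atom, so its mean is exactly linear in the error channel. We show that its fluctuation is nevertheless Heisenberg limited for coherent errors.

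## II. Noisy collective rotation of $N$ atoms

We consider atoms with $d\ge2$ levels, with $d=3$ for spin 1. The intended operation is a unitary $X$. Each atom actually undergoes an unknown channel $\Lambda$, with Kraus operators $K_j$, followed by $X$. We absorb $X$ into the measured observable, so the $N$ atoms evolve under $\Lambda^{\otimes N}$. As in Ref. [4], preparation and readout are taken to be ideal.

Each atom is paired with a $d$-level reference on which the pulse and the noise do not act. Let $|\Phi\rangle=d^{-1/2}\sum_a|a\rangle|a\rangle$, $\Phi=|\Phi\rangle\langle\Phi|$ and $|K\rangle=(K\otimes1)|\Phi\rangle$. The Choi state of the error is $\sigma=\sum_j|K_j\rangle\langle K_j|$. We define

$$r=1-\langle\Phi|\sigma|\Phi\rangle,\qquad v=\langle\Phi|(\sigma-\sigma^2)|\Phi\rangle .\tag{1}$$

Here $r$ is the entanglement infidelity, and $dr/(d+1)$ is the average gate infidelity. For a spin-1 rotation through an error angle $\theta$, $r=1-F^2$, where $F=(1+2\cos\theta)/3$ is the fidelity used in Ref. [4].

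The quantity $v$ satisfies $0\le v\le r(1-r)$. It vanishes for every unitary error and equals $r(1-r)$ for depolarization. Testing $N$ independent copies of $\sigma$ against $\Phi$ estimates $r$ with variance $r(1-r)/N$, whatever the value of $v$.

## III. Single-shot benchmarking of an arbitrary error

Let $S_{ij}$ exchange references $i$ and $j$, and put

$$G_i=d+\sum_{j\ne i}S_{ij},\qquad Y_i=G_i^{-1/2},\qquad A(O)=\frac1d\sum_{i=1}^NY_i\,O_i\,Y_i ,\tag{2}$$

where $O_i$ is an operator $O$ acting on the $i$th atom–reference pair.

Under permutations, the space of the references splits into sectors labelled by Young diagrams $\lambda$ with $N$ boxes and at most $d$ rows. Let $P_\lambda$ project onto a sector, and let $|\lambda\rangle$ be the normalized vector $P_\lambda|\Phi\rangle^{\otimes N}$. Choose an integer $m\ge1$ with $n=N-dm\ge1$, and set $\Pi=\sum_{\lambda_d\ge m}P_\lambda$.

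For diagrams with $\lambda_d,\lambda'_d\ge m$, let $d^2T_{\lambda\lambda'}$ be the number of diagrams with $N+1$ boxes and at most $d$ rows that contain both. Let $(c_\lambda)$ be a unit eigenvector of $T$ for its largest eigenvalue, which we write as $1-s$. Appendix A shows that

$$s\le\frac{\pi^2(d-1)^4(3d-2)^2}{4d^2n^2},\qquad \kappa\equiv1-\frac{d^2s}{d^2-1}>0 .\tag{3}$$

The protocol is to prepare $|\psi\rangle=\sum_\lambda c_\lambda|\lambda\rangle$, apply the pulse once, and measure

$$\hat r=\frac{1-s-\Pi A(\Phi)\Pi}{\kappa}.\tag{4}$$

**Result 1.** *For every channel $\Lambda$,*

$$\langle\hat r\rangle=r,\qquad \operatorname{Var}\hat r\le\frac1{\kappa^2}\left(\frac{v}{dm}+\frac{6\,s\,r}{d^2-1}\right).\tag{5}$$

The proof is in Appendix B. With $m=\lfloor N/2d\rfloor$ and $N\ge20d^2$, Eq. (5) gives

$$\operatorname{Var}\hat r=O\!\left(\frac vN+\frac{d^2r}{N^2}\right),\tag{6}$$

with an absolute constant. Neither the probe nor the observable depends on $r$ or $v$.

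For a unitary error the standard deviation is $O(\sqrt r/N)$ at fixed $d$. One shot therefore resolves an infidelity of order $1/N^2$ in any of the eight error directions of a spin-1 atom, including a quadratic Zeeman shift. A perfect pulse returns exactly zero.

If $\Lambda$ is redrawn independently in each run, the mean of $M$ shots is unbiased for the mean infidelity $\bar r$. By the law of total variance, its variance is

$$\frac1M\left[\operatorname{Var}_{\rm runs}(r)+O\!\left(\frac{\bar v}{N}+\frac{d^2\bar r}{N^2}\right)\right].$$

For coherent errors whose run-to-run spread in $r$ is $O(\bar r)$, the smallest resolvable infidelity thus falls as $1/(MN^2)$. Averaging the readout of Ref. [4] and subtracting its bias gives only $1/(\sqrt M N^2)$.

We next show that both terms of Eq. (6) are necessary. A protocol may use any finite ancilla and any measurement with finitely many outcomes. We call it unbiased if its mean output is $r$ for every channel. The coherent part of the error enters through

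$$H=\frac1{2i}\sum_j\left(\bar k_jK_j-k_jK_j^\dagger\right),\qquad k_j=\frac{\operatorname{Tr}K_j}{d},\qquad g=\frac{\operatorname{Tr}H^2}{d}.$$

The channels $\Lambda_U(\rho)=U\Lambda(U^\dagger\rho U)U^\dagger$ all share the values of $r$, $v$ and $g$.

**Result 2.** *Every unbiased protocol that exposes $N$ atoms to one pulse satisfies, for every $\Lambda$,*

$$\int dU\,\operatorname{Var}_{\Lambda_U}\ \ge\ \frac vN+\frac{(d+1)\,g}{N(N+d)},\tag{7}$$

*where $dU$ is the Haar measure. Every unbiased protocol that uses the channel $N$ times, with arbitrary operations and feedback between the uses, satisfies*

$$\operatorname{Var}_\Lambda\ \ge\ \frac1{5d}\left(\frac vN+\frac r{N^2}\right)\qquad\text{whenever } r\le\frac2{d+3}.\tag{8}$$

The proof is in Appendix C. For spin-1 atoms, Eqs. (6) and (8) agree up to a constant at each channel with $r\le1/3$.

The coefficient of $1/N$ can be matched exactly. For fixed $d$ and $m=\lfloor(N-N^{3/4})/d\rfloor$, Eqs. (3) and (5) give

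$$N\operatorname{Var}\hat r\le v+O(rN^{-1/4})\tag{9}$$

uniformly in $\Lambda$. Together with Eq. (7), this identifies $v$ as the optimal asymptotic variance per atom when the orientation of the error is unknown. It is strictly smaller than $r(1-r)$ unless $|\Phi\rangle$ is an eigenvector of $\sigma$.

This generality costs a sizeable constant. For $d=3$, $N=10^4$ and $m=1666$, Eqs. (3) and (5) give

$$\operatorname{Var}\hat r\le2.1\times10^{-4}\,v+6.5\times10^{-6}\,r .$$

If the error is known to be a rotation, as in Ref. [4], a simpler scheme has a much smaller constant and needs no references. Take a single-mode spin-1 BEC with total spin $J=N$, polarized along $(1,1,1)/\sqrt3$. Measure $J_a$ projectively without destroying the sample, apply the pulse, and measure $XJ_aX^\dagger$. For a $\pi$ pulse about $x$, the latter is $\pm J_a$. Let $\delta_a$ be the difference of the two outcomes, and perform one such shot for each of $a=x,y,z$.

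**Result 3.** *Let the error be a rotation about any axis, drawn independently in each shot from any distribution, and let $f=1-F=\frac23(1-\cos\theta)$. Then*

$$\hat f=\frac{\delta_x^2+\delta_y^2+\delta_z^2}{2N(N+1)}\quad\text{satisfies}\quad\langle\hat f\rangle=\bar f,\qquad\operatorname{Var}\hat f\le\frac{\bar f}{N^2}+6\overline{f^2}.\tag{10}$$

The proof is in Appendix D. Reading a rotation from the second moment of a Dicke state is a known technique [14], and so is the advantage of counting over quadrature readout for weak random signals [15]. Here the chosen polarization makes the estimate exact at all angles.

## IV. Conclusion and discussion

We have shown that one collective pulse gives an unbiased estimate of the infidelity of an arbitrary error channel, with variance of order $v/N+r/N^2$. At fixed $d$ and small $r$, no unbiased protocol can do better. This extends the $1/N^2$ benchmark of Ref. [4] to all coherent errors, removes its floor, and determines how decoherence limits it.

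The general probe is symmetric under exchange of atom–reference pairs. For collective unitary errors, the reference can therefore be a second degree of freedom of the same bosonic atom, such as the label of one of three wells. This requires that tunnelling and collisions be negligible during the pulse.

Several questions remain. We have not designed pulse sequences that prepare $|\psi\rangle$ or measure Eq. (4), and both are harder than the operations in Ref. [4]. Readout errors and errors that entangle different atoms lie outside our model. The lower bounds concern unbiased estimators. Finally, the $1/N^2$ terms of Eqs. (6) and (7) differ by a factor of order $d$.

## Appendix A: The probe state

Let $\mathcal H_N$ be the space of states symmetric under permutations of the $N$ pairs, with projector $P_{\rm sym}$. Write $|W\rangle\!\rangle=\sqrt d\,|W\rangle$ for $W\in\mathrm U(d)$. Let $\Omega_N=\sum_\pi d^{\,\#\text{cycles}(\pi)}\pi$, where the permutations act on the references only. We use three standard facts.

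1. $\Omega_N$ commutes with all permutations, and $\Omega_N=\Omega_{N-1}G_N$ [16].
2. $G_i$ commutes with $P_\lambda$. Its eigenvalues in that sector have the form $d+\lambda_k-k$, with $k\le d$ and $\lambda_k\ge1$ [16]. Hence $G_i\ge1$, $\Omega_N>0$ and $\|\Pi Y_i\|^2\le1/m$.
3. The Weingarten formula [17] reads $\int dW\,(|W\rangle\!\rangle\langle\!\langle W|)^{\otimes N}=N!\,P_{\rm sym}\,\Omega_N^{-1}$.

For $\varphi\in\mathcal H_N$ define

$$\tilde\varphi(W)=(N!)^{-1/2}\,\langle\!\langle W|^{\otimes N}\,\Omega_N^{1/2}|\varphi\rangle .\tag{A1}$$

By fact 3, this is an isometry from $\mathcal H_N$ onto the space $\mathcal P_N\subset L^2(\mathrm U(d))$ of homogeneous polynomials of degree $N$ in the entries of $\bar W$. By Schur–Weyl duality, $P_\lambda$ becomes the projection onto the conjugated matrix elements of the representation $\lambda$. The vector $|\lambda\rangle$ becomes the conjugated character $\bar\chi_\lambda$.

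We claim that if $\varphi\in\mathcal H_N$ is supported on diagrams with $\lambda_d\ge1$, then for every $O$

$$\widetilde{A(O)\varphi}\,(W)=\langle W|O|W\rangle\,\tilde\varphi(W).\tag{A2}$$

For a one-pair vector $|a\rangle$, define $b_a^\dagger:\mathcal H_{N-1}\to\mathcal H_N$ by

$$b_a^\dagger\xi=\sqrt N\,P_{\rm sym}Y_N(\xi\otimes a).$$

Fact 1 gives $\Omega_N^{1/2}Y_N=\Omega_{N-1}^{1/2}$. Under Eq. (A1), $b_a^\dagger$ is therefore multiplication by $\langle\!\langle W|a\rangle$. Its adjoint $b_a$ is multiplication by $\langle a|W\rangle\!\rangle$, followed by projection onto $\mathcal P_{N-1}$.

When $\lambda_d\ge1$, the function $\tilde\varphi$ is $\det\bar W$ times a polynomial of degree $N-d$. For unitary $W$, the product $W_{jk}\det\bar W$ is a cofactor of $\bar W$ and has degree $d-1$. Thus $\langle a|W\rangle\!\rangle\,\tilde\varphi$ already lies in $\mathcal P_{N-1}$, and the projection has no effect.

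On $\mathcal H_N$ we have $\sum_iY_iO_iY_i=NP_{\rm sym}Y_NO_NY_N$, so that $A(|a\rangle\langle a'|)=b_a^\dagger b_{a'}/d$. This proves Eq. (A2) for rank-one $O$, and the general case follows by linearity.

Now $\langle W|\Phi|W\rangle=|\operatorname{Tr}W|^2/d^2$. By Pieri's rule, the matrix of this function between the characters with $\lambda_d\ge m$ is $T$. Since $|\operatorname{Tr}W|^2\tilde\psi$ is a class function, Eq. (A2) gives

$$\Pi A(\Phi)|\psi\rangle=(1-s)|\psi\rangle .\tag{A3}$$

Let $\mathbb E$ denote the average over $W$ with density $|\tilde\psi(W)|^2$, and let $Q=1-\Phi$. This density is invariant under conjugation, which acts trivially on $|\Phi\rangle$ and irreducibly on the range of $Q$. Schur's lemma and Eqs. (A2) and (A3) then give

$$\langle\psi|A(O)|\psi\rangle=\mathbb E\langle W|O|W\rangle=(1-s)\langle\Phi|O|\Phi\rangle+\frac{s\operatorname{Tr}(QO)}{d^2-1}.\tag{A4}$$

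It remains to prove Eq. (3). Subtracting $m$ from every row identifies $T$ with the unitary-estimation matrix for diagrams $\nu$ with $n$ boxes [6]. Its diagonal entry at $\nu=(n,0,\dots,0)$ is $2/d^2$. Hence $1-s\ge2/d^2$ and $\kappa>0$.

To bound $s$, we use a trial vector of the type introduced in Ref. [6]. Put

$$L=1+\Big\lfloor\frac{2n}{(d-1)(3d-2)}\Big\rfloor,\qquad n'=n-\frac{(L-1)(d-1)(d-2)}2,\qquad b=\Big\lfloor\frac{n'}d\Big\rfloor .$$

If $L=1$, the bound in Eq. (3) exceeds 1 and is trivial. Otherwise, for $x_1,\dots,x_{d-1}\in\{1,\dots,L-1\}$, take

$$\nu_k=b+(d-1-k)(L-1)+x_k\quad(k<d),\qquad \nu_d=n'-(d-1)b-\sum_kx_k .$$

These rows sum to $n$. They decrease strictly, since $\nu_k-\nu_{k+1}\ge1$ for $k<d-1$ and $\nu_d\le b<\nu_{d-1}$. Also $\nu_d\ge n'/d-(d-1)(L-1)\ge0$.

On these diagrams $T$ equals $1/d$ on the diagonal, and $1/d^2$ between diagrams that differ by moving one box. The amplitudes $\prod_k\sqrt{2/L}\,\sin(\pi x_k/L)$ therefore give

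$$1-s\ge\frac{d+2(d-1)\cos\frac\pi L+(d-1)(d-2)\cos^2\frac\pi L}{d^2}\ge1-\frac{\pi^2(d-1)^2}{d^2L^2}.$$

Inserting $L>2n/[(d-1)(3d-2)]$ yields Eq. (3).

## Appendix B: Mean and variance

Let $\Gamma=(\Lambda^\dagger)^{\otimes N}$ act on the atoms, and define

$$\tau=(\Lambda^\dagger\otimes\mathrm{id})(\Phi)=\sum_j|K_j^\dagger\rangle\langle K_j^\dagger| .$$

The antiunitary map $|K\rangle\mapsto|K^\dagger\rangle$ fixes $|\Phi\rangle$ and takes $\sigma$ to $\tau$. Thus $\tau$ is a density matrix with $\langle\Phi|\tau|\Phi\rangle=1-r$ and $\langle\Phi|(\tau-\tau^2)|\Phi\rangle=v$.

Write $B=\Pi A(\Phi)\Pi=\sum_iB_i$, where $B_i=\Pi Y_i\Phi_iY_i\Pi/d$. The operator $B_i$ acts on the references and on atom $i$ only. Since $\Lambda^\dagger$ is unital,

$$\Gamma(B)=\Pi A(\tau)\Pi,\qquad\Gamma(B_iB_j)=\Gamma(B_i)\Gamma(B_j)\quad(i\ne j).\tag{B1}$$

By Eq. (A4), the mean of $B$ after the pulse is

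$$(1-s)(1-r)+\frac{sr}{d^2-1}=1-s-\kappa r .$$

This proves $\langle\hat r\rangle=r$. Equation (B1) also splits the variance into two parts,

$$\kappa^2\operatorname{Var}\hat r=\operatorname{Var}_\psi\Gamma(B)+\sum_i\langle\psi|\,\Gamma(B_i^2)-\Gamma(B_i)^2\,|\psi\rangle .\tag{B2}$$

For the first part, decompose

$$\tau=(1-r)\Phi+|t\rangle\langle\Phi|+|\Phi\rangle\langle t|+\tau_\perp ,$$

with $|t\rangle=Q\tau|\Phi\rangle$ and $\tau_\perp=Q\tau Q\ge0$. Here $\langle t|t\rangle=r(1-r)-v$ and $\operatorname{Tr}\tau_\perp=r$.

By Eq. (A3), $|\psi\rangle$ is an eigenvector of the term $(1-r)\Pi A(\Phi)\Pi$, so that term does not affect the variance. Using $\|\Pi\|=1$, Eq. (A2) and the triangle inequality in $L^2$, we get

$$\sqrt{\operatorname{Var}_\psi\Gamma(B)}\le\big\|A\big(\tau-(1-r)\Phi\big)\psi\big\|\le2\sqrt{\mathbb E|\langle W|t\rangle|^2}+\sqrt{\mathbb E\langle W|\tau_\perp|W\rangle^2}.$$

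We have $0\le\langle W|\tau_\perp|W\rangle\le r$. By Eq. (A4), the two averages are therefore at most $sr(1-r)/(d^2-1)$ and $sr^2/(d^2-1)$. Since $(2\sqrt{1-r}+\sqrt r)^2\le5$,

$$\operatorname{Var}_\psi\Gamma(B)\le\frac{5sr}{d^2-1}.\tag{B3}$$

For the second part, let $V=\sum_jK_j\otimes|j\rangle$ be a Stinespring isometry acting on atom $i$. The $i$th summand in Eq. (B2) equals $\|(1-VV^\dagger)B_iV\psi\|^2$. Operators on the references commute with $V$, and $V^\dagger\Phi_iV=\tau_i$. Hence

$$(1-VV^\dagger)B_iV\psi=\frac1d\,\Pi Y_i\,(\Phi_iV-V\tau_i)\,Y_i\psi .$$

We now use $\|\Pi Y_i\|^2\le1/m$ and the identity

$$(\Phi V-V\tau)^\dagger(\Phi V-V\tau)=\tau-\tau^2 .\tag{B4}$$

Summing over $i$ and applying Eq. (A4), with $\operatorname{Tr}[Q(\tau-\tau^2)]\le r$, bounds the second part by

$$\frac{\langle\psi|A(\tau-\tau^2)|\psi\rangle}{dm}\le\frac1{dm}\left(v+\frac{sr}{d^2-1}\right).$$

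Adding Eq. (B3) proves Result 1.

## Appendix C: Lower bounds

We use the channel-extension method [18], with a perturbation chosen for the infidelity. Define $Z$ by

$$(Z\otimes1)|\Phi\rangle=(1-VV^\dagger)\Phi V|\Phi\rangle .$$

Then $V^\dagger Z=0$, and Eq. (B4) gives $\operatorname{Tr}Z^\dagger Z=dv$.

For real $\alpha$ and $\beta$, let $\dot V=\alpha Z-i\beta VH$. Since $V^\dagger\dot V$ is anti-Hermitian, the polar factor $V_t$ of $V+t\dot V$ is a curve of isometries with tangent $\dot V$ at $t=0$. Each $V_t$ defines a channel. The operator $H$ is traceless, and along this curve

$$-\dot r=2\operatorname{Re}\langle\Phi|V^\dagger\Phi\dot V|\Phi\rangle=2(\alpha v+\beta g).$$

Purify the protocol, so that it ends by measuring an observable $R$ on a pure state $\Psi_t$. Unbiasedness gives $\dot r=2\operatorname{Re}\langle\Psi|(R-r)|\dot\Psi\rangle$. By the Cauchy–Schwarz inequality,

$$|\alpha v+\beta g|\le\sqrt{\operatorname{Var}_\Lambda}\;\|\dot\Psi\| .\tag{C1}$$

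For a single pulse, $\dot\Psi$ has $N$ terms that each contain one $Z$, and one term containing $\sum_iH_i$. These are mutually orthogonal because $V^\dagger Z=0$. Thus

$$\|\dot\Psi\|^2=\alpha^2\sum_i\langle(Z^\dagger Z)_i\rangle+\beta^2\Big\langle\Big(\sum_iH_i\Big)^2\Big\rangle ,$$

with expectations taken in the probe.

Replacing $\Lambda$ by $\Lambda_U$ conjugates $Z^\dagger Z$ and $H$ by $U$. The Haar averages of $Z^\dagger Z$ and $H^2$ are $v$ and $g$ times the identity. The average of $H\otimes H$ is $dg\,(S-1/d)/(d^2-1)\le g/(d+1)$, where $S$ is the swap. Therefore

$$\int dU\,\|\dot\Psi\|^2\le\alpha^2Nv+\beta^2g\,\frac{N(N+d)}{d+1}.$$

Average Eq. (C1) over $U$ and apply the Cauchy–Schwarz inequality once more. The choice $\alpha=1/N$, $\beta=(d+1)/[N(N+d)]$ gives Eq. (7).

For a protocol with feedback, first take $(\alpha,\beta)=(1,0)$. Two terms of $\dot\Psi$ are still orthogonal, because $V^\dagger Z=0$ applies at the later of the two channel uses. Hence $\|\dot\Psi\|^2\le N\|Z^\dagger Z\|\le Ndv$. For $(\alpha,\beta)=(0,1)$, the triangle inequality gives $\|\dot\Psi\|^2\le N^2\|H\|^2\le N^2dg$. Equation (C1) then yields

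$$\operatorname{Var}_\Lambda\ge\frac1d\max\left\{\frac vN,\frac g{N^2}\right\}.\tag{C2}$$

Finally we compare $v+g$ with $r$. Write $K_j=k_j+L_j$ with $L_j$ traceless, and let $D=\sum_j\bar k_jL_j=D_1+iH$ with $D_1$ Hermitian. Since $|D\rangle=Q\sigma|\Phi\rangle$,

$$r(1-r)-v=\frac{\operatorname{Tr}D^\dagger D}{d}=g+\frac{\operatorname{Tr}D_1^2}{d}.$$

Trace preservation gives $2D_1=r-E$, where $E=\sum_jL_j^\dagger L_j\ge0$ has trace $dr$. It follows that $\operatorname{Tr}D_1^2/d\le(d-1)r^2/4$, and so

$$v+g\ge r-\frac{(d+3)r^2}4\ge\frac r2\qquad\text{for } r\le\frac2{d+3}.$$

In that range $v/N+r/N^2\le3v/N+2g/N^2$. Together with Eq. (C2), this proves Eq. (8).

## Appendix D: The three-shot scheme

Let $\mathcal J=N(N+1)$. The first measurement prepares an eigenstate $|k\rangle$ of $J_a$. For the chosen polarization, the mean of $k^2$ is $N^2/3+N/3=\mathcal J/3$.

Let $\mathcal R$ be the $3\times3$ matrix of the error rotation, and put $\cos\vartheta=\mathcal R_{aa}=1-x_a$ with $\vartheta\in[0,\pi]$. In the Heisenberg picture, the difference of the outcomes is the observable

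$$\delta_a=\cos\vartheta\,(J_a-k)+C,\qquad C=\sin\vartheta\,J_\perp-kx_a ,$$

where $J_\perp$ is a spin component perpendicular to $a$. Using $\sin^2\vartheta=2x_a-x_a^2$ and $\langle k|J_\perp^2|k\rangle=(\mathcal J-k^2)/2$, we find

$$\langle k|\delta_a^2|k\rangle=\|C|k\rangle\|^2=x_a(\mathcal J-k^2)+\tfrac12x_a^2(3k^2-\mathcal J).$$

The last term averages to zero over $k$, leaving $\langle\delta_a^2\rangle=2\mathcal Jx_a/3$. Since $\sum_ax_a=3-\operatorname{Tr}\mathcal R=3f$, the estimator is unbiased.

For the fourth moment, note that

$$\delta_a^2|k\rangle=\cos\vartheta\,(J_a-k)C|k\rangle+C^2|k\rangle .$$

The vector $C|k\rangle$ is supported on $k$ and $k\pm1$, and $\|C\|\le N(\sin\vartheta+x_a)\le2N\sqrt{x_a}$. Hence

$$\langle\delta_a^4\rangle\le(1+2N\sqrt{x_a})^2\langle\delta_a^2\rangle\le(2+8N^2x_a)\,\tfrac23\mathcal Jx_a .$$

For a rotation about the unit vector $\mathbf u$, we have $x_a=(1-\cos\theta)(1-u_a^2)\le3f/2$, so $\sum_ax_a^2\le9f^2/2$. The three shots are independent. Averaging over the error distribution gives

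$$\operatorname{Var}\hat f\le\sum_a\frac{\overline{\langle\delta_a^4\rangle}}{4\mathcal J^2}\le\frac{\bar f}{N^2}+6\overline{f^2},$$

which is Result 3.
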